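\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Strongly $2$-Hopf hypersurfaces and commuting matrices]{Strongly $2$-Hopf hypersurfaces in $\C P^2$ and $\C H^2$\\ via commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{53B25, 53C42, 57S20}

\begin{abstract}
D\'iaz-Ramos, Dom\'inguez-V\'azquez and Vidal-Casti\~neira characterized the strongly $2$-Hopf hypersurfaces of the complex projective and hyperbolic planes in terms of polar actions of cohomogeneity two. We give a short proof of their theorem that uses no classification result. The acting group is generated by two commuting $3\times 3$ matrices, which are read off from the shape operator at one point.
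\end{abstract}

\keywords{Complex projective plane, complex hyperbolic plane, strongly $2$-Hopf, polar action, Maurer--Cartan equation.}

\maketitle

\section{Introduction}

An isometric action of cohomogeneity two turns each curve transverse to its principal orbits into an invariant hypersurface. One would like to recognize these hypersurfaces from their shape operator, without knowing the group in advance. D\'iaz-Ramos, Dom\'inguez-V\'azquez and Vidal-Casti\~neira~\cite{DDV18} solved this problem for polar actions on $\bar{M}^2(c)$, the complex projective or hyperbolic plane of constant holomorphic curvature $c\neq 0$. The purpose of this article is to give a simpler proof of their result.

Let $J$ be the complex structure of $\bar{M}^2(c)$, and let $M$ be a real hypersurface with local unit normal field $\xi$ and shape operator $S$. One says that $M$ is \emph{Hopf} at a point if $J\xi$ is an eigenvector of $S$ there. Following~\cite{DDV18}, $M$ is called \emph{strongly $2$-Hopf} if:
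\begin{enumerate}[{\rm (C1)}]
\item the smallest $S$-invariant distribution $\D$ containing $J\xi$ has rank two;
\item $\D$ is integrable;
\item the eigenvalues of $S\rvert_\D$ are constant on each leaf of $\D$.
\end{enumerate}
The first two conditions define the \emph{$2$-Hopf} hypersurfaces of Ivey and Ryan~\cite{IR}.

The following is the Main Theorem of~\cite{DDV18}. There the set $\mathfrak{w}_p$ is only claimed to be finite; the bound of six comes out of the proof.

\begin{maintheorem}
Let $H$ act polarly and with cohomogeneity two on $\bar{M}^2(c)$, $c\neq 0$, let $\Sigma$ be a section, and let $p\in\Sigma$ be a regular point. There is a set $\mathfrak{w}_p$ of at most six unit vectors in $T_p\Sigma$ with the following property. If $\sigma\colon(-\varepsilon,\varepsilon)\to\Sigma$ is a unit speed curve with $\sigma(0)=p$, and $\varepsilon$ is small enough, then
\[
H\cdot\sigma=\{h(\sigma(t)): h\in H,\ |t|<\varepsilon\}
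\]
is a real hypersurface, which is strongly $2$-Hopf if $\dot\sigma(0)\notin\mathfrak{w}_p$, and Hopf at $p$ if $\dot\sigma(0)\in\mathfrak{w}_p$.

Conversely, every strongly $2$-Hopf real hypersurface of $\bar{M}^2(c)$ is locally congruent to one of the hypersurfaces $H\cdot\sigma$.
\end{maintheorem}

The converse is the main point. Its proof in~\cite{DDV18} begins with the computation of the Levi-Civita connection in a frame of principal directions; the case of a double principal curvature is imported from~\cite{DDV17}. Arguments adapted from~\cite[Sections~5 and~6]{DDV17} then show that the leaves of $\D$ are equidistant flat Lagrangian surfaces with parallel mean curvature. The group is finally supplied by~\cite[Theorem~2.1]{DDV17}, which rests on classification theorems for such surfaces due to Hirakawa, Kenmotsu, Masuda, Ogata and Zhou. The direct part of the theorem uses that sections are totally real, a fact known from the classification of polar actions~\cite{BD}, \cite{PT}.

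We use none of these results. Along $M$ there is a natural unitary frame, and its Maurer--Cartan form consists of three $3\times3$ matrices. The two that correspond to $\D$ are purely imaginary, commute, and are constant on each leaf. The third one is real. The first two generate a group $H$, and linear algebra shows that $H$ is closed and acts polarly, with the real points of $\bar{M}^2(c)$ as a section. Since the third matrix is real, the curves of $M$ orthogonal to $\D$ stay in sections of this action, and it follows that $M$ is locally $H$-invariant. The argument does not distinguish cases according to the sign of $c$ or to the multiplicities of the principal curvatures. Besides elementary submanifold geometry, it needs only the Hopf fibration, the Maurer--Cartan equation, and the textbook facts on proper actions recalled in \S\ref{subsec:polar}.

The earlier work closest in method is that of Ivey and Ryan~\cite{IR}. Our frame is their standard frame, and the identities in Proposition~\ref{prop:equations} are contained, in other notation, in~\cite[Section~6]{IR}. Using exterior differential systems, they prove that if $\langle SJ\xi,J\xi\rangle$ is constant on the leaves of a $2$-Hopf hypersurface, then so are all components of~$S$, and they construct such hypersurfaces with homogeneous leaves~\cite[Proposition~7 and Theorem~5]{IR}. The differentiation in Step~2 of \S\ref{subsec:converse} also occurs in their proof. Step~1 is the classical Hopf differential argument, and the algebraic description of parallel Lagrangian submanifolds through their second fundamental form goes back to Naitoh~\cite{Na}. What we add is the direct passage from these equations to a polar action that preserves the hypersurface, namely Lemma~\ref{lemma:group} and Step~4.

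Section~\ref{sec:preliminaries} fixes the notation and shows how two commuting matrices define a polar action. In Section~\ref{sec:equations} we write down the Maurer--Cartan equation of the hypersurfaces under study. The two parts of the Main Theorem are proved in \S\ref{subsec:construction} and \S\ref{subsec:converse}.

\section{Preliminaries}\label{sec:preliminaries}

We denote by $\langle\cdot,\cdot\rangle$, $\bar\nabla$ and $\bar{R}$ the metric, the Levi-Civita connection and the curvature tensor of $\bar{M}^2(c)$, so that $SZ=-\bar\nabla_Z\xi$. Tangent spaces of $\bar{M}^2(c)$ are complex vector spaces by means of $J$. We put $\kappa=c/4$. Rows and columns of $3\times3$ matrices are numbered $0,1,2$.

\subsection{Moving frames in complex space forms}\label{subsec:frames}

Endow $\C^3$, with standard basis $e_0,e_1,e_2$, with the Hermitian form
\[
(z,w)=\kappa^{-1}z_0\bar{w}_0+z_1\bar{w}_1+z_2\bar{w}_2,
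\]
and let $\tilde{M}=\{z\in\C^3:(z,z)=\kappa^{-1}\}$. For both signs of $c$ we have the Hopf fibration $\pi\colon\tilde{M}\to\tilde{M}/U(1)=\bar{M}^2(c)$. Its differential at $z$ is a complex linear isometry from the horizontal space $z^\perp$, with the metric $\re(\cdot,\cdot)$, onto $T_{\pi(z)}\bar{M}^2(c)$. We put $o=\pi(e_0)$.

Let $\tilde{G}$ be the unitary group of $(\cdot,\cdot)$. Then $G=\tilde{G}/U(1)$ is the group of holomorphic isometries of $\bar{M}^2(c)$. We represent its elements by matrices in $\tilde{G}$. Its Lie algebra consists of the skew-adjoint matrices modulo $i\R I$, and $\equiv$ will denote equality modulo $i\R I$.

Let $(\xi,A)$ be a unitary frame of $\bar{M}^2(c)$ along a submanifold, that is, let $\xi,J\xi,A,JA$ be orthonormal. Take a local lift $z$ of the submanifold to $\tilde{M}$, and the horizontal lifts $\hat\xi$, $\hat{A}$ at~$z$. The matrix with columns $z,\hat\xi,\hat{A}$ defines a map $F$ into $G$, and the isometry $F(q)$ sends $o$, $\pi_*e_1$, $\pi_*e_2$ to $q$, $\xi_q$, $A_q$. The Maurer--Cartan form $F^{-1}dF$ is represented by
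\begin{equation}\label{eq:omega}
\omega(Z)=\begin{pmatrix}0&-\kappa\,\bar{v}^{\,t}\\ v&B\end{pmatrix}.
\end{equation}
Here $v\in\C^2$ is the coordinate vector of $Z$ in the complex basis $(\xi,A)$, and the columns of the skew-Hermitian matrix $B$ are the coordinate vectors of $\bar\nabla_Z\xi$ and $\bar\nabla_ZA$. Indeed, we may choose the lift so that $dz(Z)$ is horizontal at the point considered. Then $dz(Z)$ and the horizontal parts of $d\hat\xi(Z)$ and $d\hat{A}(Z)$ are the lifts of $Z$, $\bar\nabla_Z\xi$ and $\bar\nabla_ZA$, and skew-adjointness gives the rest of the top row. The Maurer--Cartan equation is $d\omega+\omega\wedge\omega\equiv0$, that is,
\begin{equation}\label{eq:MC}
Z(\omega(W))-W(\omega(Z))+[\omega(Z),\omega(W)]\equiv\omega([Z,W]).
\end{equation}

\subsection{Polar actions}\label{subsec:polar}

As in~\cite{DDV18}, we consider proper actions of connected groups of isometries. Such an action is \emph{polar} if some submanifold, called a \emph{section}, meets all orbits and is orthogonal to them wherever it meets them. A point is \emph{regular} if its orbit is principal, and the \emph{cohomogeneity} is the codimension of such an orbit.

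We use the following standard facts; see~\cite[Chapter~2]{BCO}. Closed groups of isometries act properly, and their orbits are closed and embedded. Sections are totally geodesic, and their dimension is the cohomogeneity. If $p$ is a regular point of a section $\Sigma$ and $\mathcal{B}\subset\Sigma$ is a small ball around $p$, then, by the slice theorem, the isotropy group $H_p$ fixes $\mathcal{B}$ pointwise and
\begin{equation}\label{eq:slice}
H/H_p\times\mathcal{B}\to\bar{M}^2(c),\qquad (hH_p,q)\mapsto h(q),
\end{equation}
is a diffeomorphism onto an open set of regular points.

Let $\Sigma_0=\pi(\tilde{M}\cap\R^3)$ be the standard totally geodesic $\R P^2$ or $\R H^2$. It is preserved by the real matrices in $\tilde{G}$, and $T_o\Sigma_0$ is spanned by $\pi_*e_1$ and $\pi_*e_2$.

\begin{lemma}\label{lemma:group}
Let $P$ and $Q$ be commuting real matrices, self-adjoint for $(\cdot,\cdot)$, such that $Pe_0=e_1$ and $Qe_0=e_2$. Then
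\[
H=\{\exp(i(xP+yQ)):x,y\in\R\}
\]
is a closed subgroup of $G$. It acts polarly with cohomogeneity two, $\Sigma_0$ is a section, and $o$ is a regular point with trivial isotropy group.
\end{lemma}

\begin{proof}
A complex matrix $T$ that commutes with $P$ and $Q$ is determined by $Te_0$, because $Te_1=PTe_0$ and $Te_2=QTe_0$. Hence
\begin{equation}\label{eq:centralizer}
T=t_0I+t_1P+t_2Q,\qquad\text{where } Te_0=t_0e_0+t_1e_1+t_2e_2.
\end{equation}
Let $\tilde{H}$ be the identity component of the centralizer of $\{P,Q\}$ in $\tilde{G}$. It is a closed subgroup, and by~\eqref{eq:centralizer} its Lie algebra is $i\spann_\R\{I,P,Q\}$. So $H=\tilde{H}/U(1)$ is closed in $G$ and has dimension two. If $T\in\tilde{H}$ fixes $o$, then $t_1=t_2=0$ and $T$ is scalar. Thus $H_o$ is trivial, and $H\cdot o$ is a principal orbit of codimension two.

Let $z\in\tilde{M}\cap\R^3$. The tangent vectors of $\Sigma_0$ at $\pi(z)$ lift to real horizontal vectors $u$, while the tangent space of the orbit is spanned by $\pi_*(iPz)$ and $\pi_*(iQz)$. Since $Pz$ and $Qz$ are real, $\re(iPz,u)=\re(iQz,u)=0$. So $\Sigma_0$ is orthogonal to the orbits it meets, and by dimension $T_o\Sigma_0$ is the whole normal space of $H\cdot o$ at $o$.

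Finally, any point is joined to the closed orbit $H\cdot o$ by a shortest geodesic. An element of $H$ moves this geodesic to one that is normal to $H\cdot o$ at $o$, and hence lies in $\Sigma_0$. Therefore $\Sigma_0$ meets every orbit.
\end{proof}

\section{Maurer--Cartan form of a $2$-Hopf hypersurface}\label{sec:equations}

In this section $M$ is a real hypersurface of $\bar{M}^2(c)$ with an integrable, $S$-invariant distribution $\D$ of rank two that contains $J\xi$. We allow points where $M$ is Hopf, so that the equations serve for both parts of the Main Theorem.

Put $X=J\xi$, complete it to a local orthonormal frame $\{X,Y\}$ of $\D$, and put $A=-JY$. Then $Y=JA$, the frame $(\xi,A)$ is unitary, and $A$ spans the orthogonal complement of $\D$ in $TM$. Since $S$ is self-adjoint and preserves $\D$, there are smooth functions $\alpha,\beta,\lambda,\gamma$ with
\begin{equation}\label{eq:S}
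SX=\alpha X+\beta Y,\qquad SY=\beta X+\lambda Y,\qquad SA=\gamma A.
\end{equation}
Note that $M$ is Hopf exactly where $\beta=0$. Equations~\eqref{eq:S} give the first column of the skew-Hermitian matrix $B$ in~\eqref{eq:omega}, and this determines the second column up to its diagonal entry. Thus, for some real functions $\lambda'$, $\mu$, $\tau$,
\begin{equation}\label{eq:nablaA}
\bar\nabla_XA=-\beta X-\lambda'Y,\qquad \bar\nabla_YA=-\lambda X-\mu Y,\qquad \bar\nabla_AA=\gamma\xi+\tau Y.
\end{equation}
Now $[X,Y]=J\bar\nabla_XA-J\bar\nabla_Y\xi=(\lambda'-\lambda)A$, so $\lambda'=\lambda$ because $\D$ is integrable. As $[X,A]=\bar\nabla_XA-J\bar\nabla_A\xi$, we obtain
\begin{equation}\label{eq:brackets}
[X,Y]=0,\qquad [X,A]=-\beta X+(\gamma-\lambda)Y.
\end{equation}
By~\eqref{eq:omega} we have $\omega(X)=iP$, $\omega(Y)=iQ$ and $\omega(A)=N$, where
\begin{equation}\label{eq:matrices}
P=\begin{pmatrix}0&\kappa&0\\1&-\alpha&-\beta\\0&-\beta&-\lambda\end{pmatrix},\quad
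Q=\begin{pmatrix}0&0&\kappa\\0&-\beta&-\lambda\\1&-\lambda&-\mu\end{pmatrix},\quad
N=\begin{pmatrix}0&0&-\kappa\\0&0&\gamma\\1&-\gamma&i\tau\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:equations}
The matrices $P$ and $Q$ commute, and
\begin{gather}
\kappa+\alpha\lambda+\beta\mu=\beta^2+\lambda^2,\label{eq:gauss}\\
X\beta=Y\alpha,\qquad X\lambda=Y\beta,\label{eq:leaf}\\
A\alpha=\beta(\alpha+\lambda-3\gamma),\qquad X\gamma=-\beta\tau.\label{eq:transverse}
\end{gather}
\end{proposition}

\begin{proof}
For the pair $(X,Y)$, equation~\eqref{eq:MC} reads
\[
i\,dQ(X)-i\,dP(Y)-[P,Q]\equiv0.
\]
The real part gives $PQ=QP$, and the $(1,2)$ entry of this identity is~\eqref{eq:gauss}. The imaginary part says that $dQ(X)-dP(Y)$ is a scalar matrix. Its $(0,0)$ entry is zero, so it vanishes, and its $(1,1)$ and $(1,2)$ entries give~\eqref{eq:leaf}.

For the pair $(X,A)$, equations~\eqref{eq:MC} and~\eqref{eq:brackets} yield
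\[
dN(X)-i\,dP(A)+i[P,N]\equiv-i\beta P+i(\gamma-\lambda)Q.
\]
From~\eqref{eq:matrices} we get
\[
[P,N]_{00}=0,\qquad [P,N]_{11}=2\beta\gamma,\qquad [P,N]_{12}=\gamma(\lambda-\alpha)-\kappa-i\beta\tau.
\]
Both sides of the congruence have $(0,0)$ entry zero, so they are equal. The $(1,1)$ entry gives $A\alpha+2\beta\gamma=\alpha\beta-\beta(\gamma-\lambda)$, and the real part of the $(1,2)$ entry gives $X\gamma+\beta\tau=0$. This proves~\eqref{eq:transverse}.
\end{proof}

\section{Strongly $2$-Hopf hypersurfaces}\label{sec:main}

We now prove the Main Theorem, beginning with the direct part.

\subsection{Construction}\label{subsec:construction}

Let $H$, $\Sigma$, $p$ and $\sigma$ be as in the statement, and put $L=H\cdot p$. By~\eqref{eq:slice}, for small $\varepsilon$ the set $M=H\cdot\sigma$ is a hypersurface foliated by principal orbits, and a unit normal of $\sigma$ in $\Sigma$ extends to an $H$-invariant unit normal field $\xi$ of $M$. Let $\E$ be the distribution on $M$ tangent to the orbits. Since $\Sigma$ is totally geodesic, $\bar\nabla_{\dot\sigma}\xi$ is a multiple of~$\dot\sigma$. Hence $S$ preserves $\E=\dot\sigma^\perp$ along $\sigma$, and then everywhere by $H$-invariance. Moreover, $S\rvert_\E$ is the shape operator of the orbits with respect to $\xi$, and its eigenvalues are constant on each orbit.

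The next fact is known~\cite{BD}, \cite{PT}. We prove it in order not to depend on the classification of polar actions.

\begin{lemma}\label{lemma:real}
At every regular point $p\in\Sigma$ we have $JT_p\Sigma=T_p(H\cdot p)$.
\end{lemma}

\begin{proof}
Let $\{u,w\}$ be an orthonormal basis of $T_p\Sigma$. As $\Sigma$ is totally geodesic, the vector $\bar{R}(u,w)w=\kappa(u+3\langle u,Jw\rangle Jw)$ lies in $T_p\Sigma$. So either $\langle u,Jw\rangle=0$, which is the claim, or $T_p\Sigma$ is complex.

In the second case $L$ is a complex curve, hence minimal, and the eigenvalues of $S\rvert_\E$ on $L$ are constants $\pm k$. Take a local unit tangent field $A$ on $L$ with $SA=kA$ and $SJA=-kJA$, and define a complex $1$-form $\theta$ on $L$ by $Z=\theta(Z)A$. For the frame $(\xi,A)$ along $L$, formula~\eqref{eq:omega} becomes
\[
\omega=\begin{pmatrix}0&0&-\kappa\bar\theta\\0&0&k\theta\\ \theta&-k\bar\theta&i\rho\end{pmatrix},
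\]
with $\rho$ a real $1$-form. The matrix $d\omega+\omega\wedge\omega$ is scalar, so its diagonal entries agree:
\[
\kappa\,\theta\wedge\bar\theta=-k^2\,\theta\wedge\bar\theta=i\,d\rho+(k^2-\kappa)\,\theta\wedge\bar\theta.
\]
In particular $k^2=-\kappa\neq0$. The $(2,0)$ and $(1,2)$ entries give $d\theta+i\rho\wedge\theta=0$ and $k(d\theta-i\rho\wedge\theta)=0$. Thus $\rho\wedge\theta=0$, and $\rho=0$ because $\rho$ is real. The diagonal entries now give $\kappa=-2\kappa$, a contradiction.
\end{proof}

By Lemma~\ref{lemma:real} and $H$-invariance, $J\xi\in\E$ at every point of $M$. Suppose that $M$ is not Hopf at $p$. By continuity and $H$-invariance, it is nowhere Hopf once $\varepsilon$ is small enough. Then $\E=\spann\{J\xi,SJ\xi\}$, and the properties of $\E$ found above are (C1), (C2) and (C3).

It remains to determine the directions $\dot\sigma(0)$ for which $H\cdot\sigma$ is Hopf at $p$. Fix one of these hypersurfaces through $p$, Hopf there or not, apply Section~\ref{sec:equations} to it with $\D=\E$, and evaluate everything at $p$. Then $\{\xi,A\}$ is an orthonormal basis of $T_p\Sigma$. By~\eqref{eq:S} and~\eqref{eq:nablaA}, the shape operators of $L$ in the basis $\{X,Y\}$ are
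\[
S^L_\xi=\begin{pmatrix}\alpha&\beta\\ \beta&\lambda\end{pmatrix},\qquad
S^L_A=\begin{pmatrix}\beta&\lambda\\ \lambda&\mu\end{pmatrix}.
\]
Now let $\sigma$ be arbitrary, and write $w=\dot\sigma(0)=-b\xi+aA$. The vector $\eta=a\xi+bA$ is a unit normal of $H\cdot\sigma$ at $p$, and $\{J\eta,Jw\}$ is an orthonormal basis of $T_pL$. So $H\cdot\sigma$ is Hopf at $p$ if and only if
\[
\langle S^L_\eta J\eta,Jw\rangle=\beta a^3+(2\lambda-\alpha)a^2b+(\mu-2\beta)ab^2-\lambda b^3
\]
is zero. As in~\cite{DDV18}, we let $\mathfrak{w}_p$ be the set of unit vectors $w$ where this function vanishes. By~\eqref{eq:gauss}, $\beta$ and $\lambda$ are not both zero. Hence the cubic form vanishes on at most three lines, and $\mathfrak{w}_p$ has at most six elements. This proves the first part of the Main Theorem.

\subsection{The group of a strongly $2$-Hopf hypersurface}\label{subsec:converse}

Let $M$ be strongly $2$-Hopf and $p\in M$. We work in a small embedded neighborhood of $p$, with the notation of Section~\ref{sec:equations}. By (C1), $\beta$ has no zeros.

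\smallskip
\emph{Step 1: $P$ and $Q$ are constant on each leaf of $\D$.}
By~\eqref{eq:brackets}, each leaf has local coordinates $(x,y)$ with $\partial_x=X$ and $\partial_y=Y$. The trace $\alpha+\lambda$ is constant on the leaf by (C3), so~\eqref{eq:leaf} gives
\[
X(2\beta)=Y(\alpha-\lambda),\qquad Y(2\beta)=-X(\alpha-\lambda).
\]
Thus $2\beta+i(\alpha-\lambda)$ is a holomorphic function of $x+iy$. Its modulus is the distance between the two eigenvalues of $S\rvert_\D$, which is constant by (C3), so the function itself is constant. Therefore $\alpha$, $\beta$ and $\lambda$ are constant on the leaf, and by~\eqref{eq:gauss} so is $\mu$.

\smallskip
\emph{Step 2: $N$ is real.}
Since $[X,A]\in\D$ by~\eqref{eq:brackets}, Step~1 and~\eqref{eq:transverse} give
\[
0=A(X\alpha)+[X,A]\alpha=X(A\alpha)=-3\beta\,X\gamma=3\beta^2\tau.
\]
Hence $\tau=0$.

\smallskip
\emph{Step 3: the group.}
Let $F$ be the map into $G$ defined by the frame $(\xi,A)$. Moving $M$ by the isometry $F(p)^{-1}$ does not change $\omega$, so we may assume that $F(p)=I$ and $p=o$. By~\eqref{eq:matrices} and Proposition~\ref{prop:equations}, the matrices $P_0=P(p)$ and $Q_0=Q(p)$ satisfy the hypotheses of Lemma~\ref{lemma:group}. We obtain a group $H$ that acts polarly with cohomogeneity two, with section~$\Sigma_0$, and for which $p$ is regular.

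Let $L$ be a small connected piece of the leaf through $p$, with coordinates $(x,y)$ as in Step~1 centered at $p$. On $L$ we have $\omega=iP_0\,dx+iQ_0\,dy$. Since $P_0$ and $Q_0$ commute, the maps $F\rvert_L$ and $\exp(i(xP_0+yQ_0))$ into $G$ have the same Maurer--Cartan form. They agree at $p$, so they are equal. In particular, $F(L)\subset H$.

\smallskip
\emph{Step 4: $M$ is locally $H$-invariant.}
For $q\in L$, let $\sigma_q$ be the integral curve of $A$ with $\sigma_q(0)=q$. These curves fill a neighborhood $\mathcal{U}$ of $p$ in $M$. Since $\omega(A)=N$, we have
\[
F(\sigma_q(t))=h\,g(t),\qquad\text{where}\quad h=F(q)\in H,\quad g'(t)=g(t)N(\sigma_q(t)),\quad g(0)=I.
\]
By Step~2 the matrix $g(t)\in\tilde{G}$ is real, so it preserves $\Sigma_0$. Hence the isometry $F(\sigma_q(t))$ maps $\Sigma_0$ onto the section $h(\Sigma_0)$. It also maps $o\in\Sigma_0$ to $\sigma_q(t)$, and $\pi_*e_1\in T_o\Sigma_0$ to $\xi_{\sigma_q(t)}$. Therefore $\sigma_q$ lies in the section $h(\Sigma_0)$, and $\xi$ is tangent to this section along $\sigma_q$.

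It follows that $\xi$ is orthogonal to the $H$-orbits at every point of $\mathcal{U}$. In other words, the Killing fields induced by $H$ are tangent to $\mathcal{U}$. Taking $q=p$, we also see that $\sigma=\sigma_p$ is a unit speed curve in $\Sigma_0$ through the regular point $p$. Flowing along the Killing fields, we get $h(\sigma(t))\in\mathcal{U}$ for all $(h,t)\in H\times\R$ close to $(I,0)$. By~\eqref{eq:slice}, these points form a neighborhood of $p$ in the hypersurface $H\cdot\sigma$, and since $\dim\mathcal{U}=3$, they also form a neighborhood of $p$ in~$M$. This completes the proof of the Main Theorem. \qed

\begin{thebibliography}{9}

\bibitem{BCO}
J.~Berndt, S.~Console, C.~Olmos, \emph{Submanifolds and holonomy}, second edition, CRC Press, Boca Raton, 2016.

\bibitem{BD}
J.~Berndt, J.~C.~D\'iaz-Ramos, Polar actions on the complex hyperbolic plane, \emph{Ann. Global Anal. Geom.} \textbf{43} (2013), 99--106; arXiv:1108.0543.

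\bibitem{DDV17}
J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, C.~Vidal-Casti\~neira, Real hypersurfaces with two principal curvatures in complex projective and hyperbolic planes, \emph{J. Geom. Anal.} \textbf{27} (2017), 442--465; arXiv:1310.0357.

\bibitem{DDV18}
J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, C.~Vidal-Casti\~neira, Strongly $2$-Hopf hypersurfaces in complex projective and hyperbolic planes, \emph{Ann. Mat. Pura Appl.} \textbf{197} (2018), 469--486; arXiv:1609.01978.

\bibitem{IR}
T.~A.~Ivey, P.~J.~Ryan, Hypersurfaces in $\C P^2$ and $\C H^2$ with two distinct principal curvatures, \emph{Glasg. Math. J.} \textbf{58} (2016), 137--152; cited with the numbering of arXiv:1311.1973.

\bibitem{Na}
H.~Naitoh, Totally real parallel submanifolds in $P^n(c)$, \emph{Tokyo J. Math.} \textbf{4} (1981), 279--306.

\bibitem{PT}
F.~Podest\`a, G.~Thorbergsson, Polar actions on rank-one symmetric spaces, \emph{J. Differential Geom.} \textbf{53} (1999), 131--175.

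\end{thebibliography}

\end{document}
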